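\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Line bundles with one vanishing cohomology group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\D{\mathbf{D}}
\def\HH{{\mathcal H}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\depth}{depth}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

On a smooth projective variety, a vector bundle twisted by a high
power of an ample line bundle has cohomology only in degree zero.
Twisted by a high negative power, it has cohomology only in the top
degree. For the powers of an arbitrary line bundle, several degrees
can occur. This paper determines which ones, and shows that in
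characteristic zero each degree can be tested separately, by a single
cohomology group.

Andreotti and Grauert found curvature conditions which force
vanishing in all degrees above a given one \cite{AG}. The algebraic
theory was begun by Sommese \cite{Sommese} and by
Demailly-Peternell-Schneider \cite{DPS}. A line bundle $L$ on a
projective scheme $X$ is {\it $q$-ample }if, for each coherent sheaf
$F$, the groups $H^j(X,F\otimes L^m)$ with $j>q$ vanish for $m\gg 0$.
(This is naive $q$-ampleness in the terminology of \cite{Totaro}.)
The central result is due to Totaro
\cite[Theorems 6.3 and 7.1]{Totaro}. In characteristic zero,
$q$-ampleness is equivalent to a finite condition, the vanishing
of $H^j(X,L^N(t))$ for one $N>0$, finitely many $t$, and {\it all }
$j>q$. It is also equivalent to a uniform condition, a linear bound
on the power of $L$ needed. For later developments see
\cite{Brown,Kuronya,Ottem} and the survey \cite{GK}. The algebraic
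criteria known to us all treat the degrees above $q$ together. There
is a reason for that: when a sheaf is resolved by line bundles, the
vanishing of $H^i$ has to be deduced from vanishing in degrees
$i,i+1,\ldots,\dim X$.

We prove Totaro's equivalences one degree at a time, with no
assumption on the other degrees (Theorem \ref{main}). Suppose first
that $X$ is a smooth projective variety of dimension $n$ in
characteristic zero, and let $q(L)$ be the least $q$ for which $L$ is
$q$-ample. Then there is a vector bundle $G$, depending only on $X$,
with the following property. If the one group
$$H^i(X,G\otimes L^N)$$
is zero for one $N>0$, then $H^i(X,E\otimes L^m)=0$ for every vector
bundle $E$ and all large $m$, with a linear bound on $m$. Moreover,
this happens exactly when $i$ lies outside the interval
$$[\,n-q(L^{-1}),\ q(L)\,].$$
Thus the degrees which occur have no gaps: vanishing in degree $i$
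forces vanishing either in all higher degrees or in all lower degrees.
This may be compared with the rigidity of Tor over regular local
rings \cite{Auslander,Lichtenbaum}. For instance, a pseudoeffective
line bundle $L$ is $q$-ample as soon as $H^{q+1}(X,G\otimes L)=0$.

The theorem holds on every connected projective scheme of
characteristic zero, once vector bundles are replaced by the sheaves
whose depth is everywhere at least that of $O_X$, and the lower end
of the interval is adjusted for depth. The absence of gaps holds in
any characteristic (Theorem \ref{rigid}). On smooth varieties of
characteristic zero it even holds without taking powers: for each
vector bundle $E$ there is a vector bundle $G$ such that, for
{\it every }line bundle $L$ with $H^i(X,G\otimes L)=0$, the cohomology
of $E\otimes L$ lies entirely above or entirely below degree $i$
(Theorem \ref{smooth}).

The main tool is that a gap in the cohomology of a sheaf cuts it into
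two complexes, which carry the cohomology below and above the gap
(Theorem \ref{exist}). The construction is in the spirit of Horrocks
\cite{Horrocks}, and the pieces resemble truncations for a perverse
coherent $t$-structure \cite{AB}. The cut is unique. Hence the cuts of
the powers $L^m$ all come from one cut of $O_X$, and on a smooth
variety the two pieces acquire flat connections. To pass from one power
of $L$ to all large powers, we apply to each piece the Frobenius
method of Arapura \cite{Arapura}, together with Totaro's idea of
combining the results for many primes. Theorem \ref{smooth} uses
nonabelian Hodge theory instead.

\section{Notation}
\label{notation}

Throughout, $X$ is a nonempty projective scheme of dimension $n$ over
a field $k$, embedded in $\P^r$ with $r\geq 1$. Varieties are
integral, and $L^m$ means $L^{\otimes m}$. Let $D(X)$ be the bounded
derived category of coherent sheaves. Tensor products and pullbacks
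of complexes are derived, and triangles are distinguished. A complex
$K$ has hypercohomology groups $H^j(K)=H^j(X,K)$ and cohomology
sheaves $\HH^jK$. The notations $D^{\leq a}$ and $D^{\geq a}$ refer to
the latter. We write $K^*$ for the dual of a perfect complex, and $\D$
for Grothendieck duality, so that $H^j(\D K)$ is dual to $H^{-j}(K)$.
Beilinson's spectral sequence on $\P^r$ \cite{Beilinson} gives, for
$K\in D(X)$:
\begin{equation}
\label{beil}
\text{if $H^j(K(t))=0$ for $a\leq j\leq a+r$ and $|t|\leq r$,
then $\HH^aK=0$.}
\end{equation}

For a closed subset $Z\subset X$, with its reduced structure, let
$q(L,Z)$ be the least $q\geq 0$ such that $L|_Z$ is $q$-ample. Put
$q(L,\emptyset)=-\infty$ and $q(L)=q(L,X)$. A coherent sheaf $F$ has a
finite filtration by sheaves on the reduced irreducible components of
its support. So $q(L,Z)$ is the maximum of its values on the
components of $Z$, and $H^j(F\otimes L^m)=0$ for $j>q(L,\Supp F)$ and
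$m\gg 0$. With the same filtration, Totaro's uniform vanishing theorem
\cite[Theorem 6.4]{Totaro} takes the following form.

\begin{theorem}[Totaro]
\label{totaro}
Let $k$ have characteristic zero. For each coherent sheaf $F$ and line
bundle $L$ on $X$ there is a $\lambda>0$ such that
$H^j(F\otimes L^m(t))=0$ whenever $j>q(L,\Supp F)$ and
$m\geq\lambda(|t|+1)$.
\end{theorem}

Call a coherent sheaf $M$ {\it deep }if $\depth M_x\geq\depth O_{X,x}$
at every closed point $x$. (The zero module has infinite depth.) For
$X$ smooth these are the vector bundles, and for $X$ Cohen-Macaulay
they are the maximal Cohen-Macaulay sheaves. The kernel of a
surjection from a vector bundle to a deep sheaf is deep. Every $n$th
syzygy sheaf is deep, so that each coherent sheaf has a resolution of
length $n$ by deep sheaves.

By local duality, the local cohomology $H^a_x(M)$ at a closed point is
nonzero exactly when $x\in\Supp\HH^{-a}\D M$, and this support has
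dimension at most $a$. For $0\leq a\leq n$, let
$$X_a=\bigcup_{a'\leq a}\Supp\HH^{-a'}\D O_X,$$
with its reduced structure. Its closed points are those where $O_X$
has depth at most $a$. If $M$ is deep, then $\HH^{-a}\D M$ is
supported on $X_a$. Define
$$b(L)=\min_{0\leq a\leq n}\big(a-q(L^{-1},X_a)\big)\geq 0.$$
When $X$ is connected and Cohen-Macaulay, $b(L)=n-q(L^{-1})$.

\section{Resolving complexes by line bundles}

This section collects some formal consequences of resolving the
diagonal. No Koszul condition is needed. Since $O(1)\boxtimes O(1)$ is
ample on $X\times_k X$, there is an exact sequence
\begin{equation}
\label{diag}
\cdots\arrow A_1\boxtimes B_1\arrow A_0\boxtimes B_0\arrow
O_{\Delta}\arrow 0
\end{equation}
in which each $A_j$ and $B_j$ is a finite sum of line bundles $O(t)$.
All the terms and kernels are flat over each factor. We may
{\it twist }the sequence by $O(-u)\boxtimes O(u)$ for any $u$, because
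that line bundle is trivial on $\Delta$. Let $\pi_1$ and $\pi_2$ be the
projections.

\begin{lemma}
\label{resolve}
For each $d\geq 0$ there is a $w\geq r$ with the following property.
Let $K\in D(X)$ and $c\in\Z$ satisfy $H^j(K(t))=0$ for $j>c$ and
$|t|\leq w$. Then there is a triangle $K'\arrow K\arrow K''$ in which
$K''\in D^{\leq c-d}$ and $K'$ is a finite iterated extension of
objects $O(t)[-j]$ with $1\leq t\leq w$ and $j\leq c$.
\end{lemma}

{\bf Proof. }Let $C$ be the complex formed by the terms
$A_l\boxtimes B_l$ of (\ref{diag}) with $l\leq n+d$, and let $W$ be
the kernel at its left end. Twist so that these $B_l$ involve only
positive powers of $O(1)$. Choose $w\geq r$ to bound the absolute
values of all exponents in these $A_l$ and $B_l$. Apply
$R\pi_{2*}(\pi_1^*K\otimes -)$ to the triangle
$C\arrow O_{\Delta}\arrow W[n+d+1]$. The middle term becomes $K$. The
first becomes an iterated extension of the objects
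$R\Gamma(K\otimes A_l)\otimes_k B_l[l]$, which have the required form.
The last lies in $D^{\leq c-d}$, because $K\in D^{\leq c}$ by
(\ref{beil}) and $\pi_2$ has fibers of dimension $n$. \qed

\begin{lemma}
\label{orth}
There is a number $w_0=w_0(X)\geq r$ with the following property. Let
$K_1,K_2\in D(X)$. Suppose that, for $|t|\leq w_0$, we have
$H^j(K_1(t))=0$ for $j>c_1$ and $H^j(K_2(t))=0$ for $j<c_2$. Then
$\Hom(K_1,K_2[l])=0$ for all $l<c_2-c_1$.
\end{lemma}

{\bf Proof. }Apply Lemma \ref{resolve} to $K_1$ with $d=r$. There are
no nonzero maps from $K_1'$ to $K_2[l]$, since
$\Hom(O(t)[-j],K_2[l])=H^{j+l}(K_2(-t))$ and $j+l<c_2$. There are none
from $K_1''\in D^{\leq c_1-r}$, since (\ref{beil}) gives
$K_2[l]\in D^{\geq c_2-r-l}$. \qed

The following inequality is known in characteristic zero
\cite[Theorem 8.3]{Totaro}. It implies that $b(L)\leq q(L)$.

\begin{corollary}
\label{sum}
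For every subvariety $Z\subset X$, we have
$q(L,Z)+q(L^{-1},Z)\geq\dim Z$.
\end{corollary}

{\bf Proof. }Work on $Z$. Choose $u$ with
$H^{\dim Z}(O_Z(-u))\neq 0$. For $m\gg 0$, Lemma \ref{orth} applies to
$K_1=L^m$ and $K_2=\D(L^{-m}(-u))$, with $c_1=q(L,Z)$ and
$c_2=-q(L^{-1},Z)$. The group $\Hom(K_1,K_2[-\dim Z])$ is dual to
$H^{\dim Z}(O_Z(-u))$, and so $-\dim Z\geq c_2-c_1$. \qed

\section{Cutting a sheaf at a gap in its cohomology}

We now show that the vanishing of one cohomology group decomposes a
sheaf in the derived category. Let $0\leq i\leq n$.

{\bf Definition. }A {\it cut }of a coherent sheaf $F$ in degree $i$,
of {\it width }$w$, is a triangle $P\arrow F\arrow Q$ in $D(X)$ such
that, for $|t|\leq w$,
$$H^j(P(t))=0\text{ for }j\geq i,\qquad
H^j(Q(t))=0\text{ for }j\leq i.$$

\begin{lemma}
\label{unique}
Let $P\arrow F\arrow Q$ and $P'\arrow F\arrow Q'$ be cuts in degree
$i$ of width $w_0$. Then there are unique maps $P\arrow P'$ and
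$Q\arrow Q'$ compatible with the identity of $F$, and they are
isomorphisms.
\end{lemma}

{\bf Proof. }By Lemma \ref{orth}, $\Hom(P,Q'[l])=0$ for $l\leq 1$.
Hence $\Hom(P,P')=\Hom(P,F)$ and $\Hom(Q,Q')=\Hom(F,Q')$. Exchanging
the two cuts gives the inverse maps. \qed

\begin{theorem}
\label{exist}
Let $w\geq r$.

(1) For each vector bundle $M$ there is a vector bundle $G$ with the
following property. For all $0\leq i\leq n$, every coherent sheaf $F$
with $H^i(F\otimes G)=0$ has a cut in degree $i$ of width $w$ whose
tensor product with $M$ is again such a cut.

(2) For each deep sheaf $M$ there is a deep sheaf $G$ with the same
property for line bundles $F$, and such that the two complexes in the
cut of $F$ are perfect.
\end{theorem}

{\bf Proof. }We are free to add direct summands to $M$. Add $O_X$. In
case (2), consider also the finitely many reduced closed subschemes
$Z$ given by $X_{\text{red}}$, its non-regular locus, the non-regular
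locus of that, and so on. For each $Z$, add to $M$ the terms of a
resolution of $O_Z$ of length $n$ by deep sheaves.

Put $d=5r$. The sequence (\ref{diag}) remains exact after tensoring
with $\pi_2^*M(t)$. Twist it so far that, for $|t|\leq w$, the
resulting terms and kernels in positions $0,\ldots,d$ have no higher
direct images under $\pi_1$. Pushing forward gives exact sequences
\begin{equation}
\label{syz}
0\arrow S^t_j\arrow E^t_j\arrow S^t_{j-1}\arrow 0\qquad(0\leq j\leq d),
\end{equation}
where $S^t_{-1}=M(t)$ and $E^t_j=A_j\otimes_k H^0(B_j\otimes M(t))$.
Define
$$G=\bigoplus_{|t|\leq w}\ \bigoplus_{j=-1}^{d}S^t_j.$$
This is a vector bundle in case (1) and a deep sheaf in case (2).

Suppose that $H^i(F\otimes G)=0$. Fix a finite affine open cover of
$X$. For a coherent sheaf $E$, let $T(E)$ be the canonical truncation
$\tau_{\leq i-1}$ of the \v{C}ech complex of $F\otimes E$. This is a
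$k$-linear functor to complexes of vector spaces. In both cases, the
sequences (\ref{syz}) stay exact after tensoring with $F$. They stay
exact after applying $T$ as well, because the obstruction to lifting
a cocycle of degree $i-1$ lies in $H^i(F\otimes S^t_j)=0$. Thus
$$0\arrow T(S^t_d)\arrow T(E^t_d)\arrow\cdots\arrow T(E^t_0)\arrow
T(M(t))\arrow 0$$
is exact. It follows that $\Tot T(E^t_{\bullet})\arrow T(M(t))$ is an
isomorphism on cohomology in degrees at least $i-d$. Note that
$i-d\leq -4r$.

By the K\"unneth formula, the differentials in (\ref{diag}) are
elements of $\Hom(A_j,A_{j-1})\otimes_k\Hom(B_j,B_{j-1})$. So we can
form the complex of flat sheaves
$$P'=\Tot\big(T(A_d)\otimes_k B_d\arrow\cdots\arrow
T(A_0)\otimes_k B_0\big).$$
It is perfect, since each $T(A_j)$ has finite-dimensional cohomology.
The map $A_0\boxtimes B_0\arrow O_{\Delta}$ sends $P'$ to the \v{C}ech
resolution of the sheaf $F$, which gives a map $P'\arrow F$ in $D(X)$.
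The terms of $P'\otimes M(t)$ have no higher cohomology, and their
sections form the complex $\Tot T(E^t_{\bullet})$. Therefore, for
$|t|\leq w$,
\begin{equation}
\label{first}
H^j(P'\otimes M(t))\cong
\begin{cases}
H^j(F\otimes M(t)) & \text{if }-4r\leq j<i\\
0 & \text{if }j\geq i,
\end{cases}
\end{equation}
the first isomorphism being induced by $P'\arrow F$. In particular
these groups vanish for $-4r\leq j<0$. By (\ref{beil}),
\begin{equation}
\label{gap}
\HH^a(P'\otimes M)=0\qquad\text{for }-4r\leq a<-r.
\end{equation}
Let $P=\tau_{\geq -r}P'$ and $J=\tau_{<-r}P'$. Since $O_X$ is a
summand of $M$, we have $J\in D^{<-4r}$. The map $P'\arrow F$ factors
through $P$.

We claim that $P\otimes M\in D^{\geq -3r}$, and that $P$ is perfect in
case (2). In case (1) this is clear. In case (2), let $x$ be a closed
point. It is a regular point of one of the subschemes $Z$. By
(\ref{gap}) and the resolution of $O_Z$, the sheaves
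$\HH^a(P'\otimes O_Z)$ vanish for $-4r\leq a<-2r$. The residue field
$k(x)$ has a free resolution of length at most $n\leq r$ over
$O_{Z,x}$. Hence $P'\otimes k(x)$ has no cohomology in degree $-3r-1$.
So the minimal free complex representing $P'_x$ is zero in that
degree. Its part in degrees $\geq -3r$ represents
$\tau_{\geq -3r}P'_x$, which is $P_x$ by (\ref{gap}). This proves the
claim.

By the claim, $H^j(P\otimes M(t))=0$ for $j<-3r$. For $j\geq -3r$ we
have $H^j(J\otimes M(t))=0$, and so
$H^j(P\otimes M(t))=H^j(P'\otimes M(t))$. By (\ref{first}), the map
$P\otimes M(t)\arrow F\otimes M(t)$ is an isomorphism on $H^j$ for all
$j<i$, and its source has no cohomology in degrees $\geq i$. Also
$H^i(F\otimes M(t))=0$. So the cone $Q$ of $P\arrow F$ has
$H^j(Q\otimes M(t))=0$ for $j\leq i$. \qed

\section{Asymptotic vanishing in one degree}

Over any field, we show that asymptotic vanishing in a single degree
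always comes from two vanishing statements of the usual one-sided
kind. For $K\in D(X)$, put
$$q(L,K)=\max_a\big(a+q(L,\Supp\HH^aK)\big).$$
In this notation, $q(L^{-1},\D O_X)=-b(L)$, and
$q(L^{-1},\D M)\leq -b(L)$ for every deep sheaf $M$.

\begin{lemma}
\label{support}
We have $q(L,K)\leq c$ if and only if, for each $t$, the groups
$H^j(K\otimes L^m(t))$ with $j>c$ vanish for $m\gg 0$.
\end{lemma}

{\bf Proof. }The hypercohomology spectral sequence gives vanishing
above degree $h=q(L,K)$. Assuming $K\neq 0$, we have to show that it
fails in degree $h$. Choose $a$ and a subvariety
$Z\subset\Supp\HH^aK$ with $a+q(L,Z)=h$, and with $\dim Z$ as small as
possible. Let $z$ be the generic point of $Z$.

For large $u$, the group $\Hom(K,O_Z(u)[-a])$ is the space of sections
of the globally generated sheaf $\mathcal{E}xt^{-a}(K,O_Z)(u)$. The
complex $K_z$ has no cohomology above degree $a$, by the definition of
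$h$. So the stalk of this sheaf at $z$ is
$\Hom(\HH^aK_z,k(z))\neq 0$. Hence there is a map
$K\arrow O_Z(u)[-a]$ which is surjective on $\HH^a$ at $z$. Let $C$ be
its cone. The support of $\HH^lC$ lies in that of $\HH^{l+1}K$, apart
from a proper closed subset of $Z$ when $l=a$. By the minimality of
$Z$, we get $q(L,C)<h$. Therefore, for each $t$, the map
$$H^h(K\otimes L^m(t))\arrow H^{h-a}(Z,L^m(t+u))$$
is surjective for $m\gg 0$.

Since $h-a=q(L,Z)$, some coherent sheaf $F$ on $Z$ has
$H^{h-a}(F\otimes L^m)\neq 0$ for infinitely many $m$. Write $F$ as a
quotient of a sum of copies of $O_Z(t+u)$, for some $t$. The kernel,
tensored with $L^m$, has no cohomology above degree $h-a$ for
$m\gg 0$. So for this $t$ the target of the surjection above is
nonzero for infinitely many $m$. \qed

\begin{theorem}
\label{structure}
Let $F$ be a coherent sheaf and $L$ a line bundle on a projective
scheme $X$ over a field. For $0\leq i\leq n$, the following are
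equivalent.

(1) For each vector bundle $E$, $H^i(F\otimes E\otimes L^m)=0$ for
$m\gg 0$.

(2) There is a triangle $P\arrow F\arrow Q$ in $D(X)$ with $q(L,P)<i$
and $q(L^{-1},\D Q)<-i$.
\end{theorem}

{\bf Proof. }Assume (2). For $m\gg 0$, Lemma \ref{support} gives the
vanishing of $H^i(P\otimes E\otimes L^m)$ and of
$H^{-i}(\D Q\otimes E^*\otimes L^{-m})$. The latter is dual to
$H^i(Q\otimes E\otimes L^m)$, and (1) follows.

Assume (1), and apply Theorem \ref{exist}(1) with $M=L$. There is an
$m_0$ such that, for $m\geq m_0$, the sheaf $F\otimes L^m$ has a cut
of width $w_0$ whose tensor product with $L$ is a cut of width $w_0$.
By Lemma \ref{unique}, that tensor product is the cut of
$F\otimes L^{m+1}$. So all these cuts are obtained from one triangle
$P\arrow F\arrow Q$ by tensoring with $L^m$.

For any $w\geq w_0$, the sheaf $F\otimes L^m$ also has a cut of width
$w$ for $m\gg 0$, and by Lemma \ref{unique} it is the same cut. Thus,
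for each $t$ and $m\gg 0$, we have $H^j(P\otimes L^m(t))=0$ for
$j\geq i$ and $H^j(\D Q\otimes L^{-m}(t))=0$ for $j\geq -i$. Now (2)
follows from Lemma \ref{support}. \qed

In characteristic zero, Theorem \ref{totaro} applies to the cohomology
sheaves of $P$ and $\D Q$. So (1) is then automatically uniform: for
each $E$ there is a $\lambda$ with $H^i(F\otimes E\otimes L^m(t))=0$
for $m\geq\lambda(|t|+1)$.

\begin{corollary}
\label{variety}
Let $X$ be a projective variety of dimension $n$ over a field.
Suppose that, for each vector bundle $E$, $H^i(E\otimes L^m)=0$ for
$m\gg 0$. Then $i>q(L)$ or $i<n-q(L^{-1})$.
\end{corollary}

{\bf Proof. }We can assume that $0\leq i\leq n$. Take $F=O_X$ in
Theorem \ref{structure}. At the generic point of $X$, either $\HH^0P$
or $\HH^0Q$ is nonzero. In the first case $q(L)<i$. In the second,
$\HH^{-n}\D Q$ has support $X$, and so $-n+q(L^{-1})<-i$. \qed

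\section{Rigidity}

Here we extend Corollary \ref{variety} to an exact criterion on every
connected projective scheme. The point is that, when deep sheaves are
allowed as coefficients, one of the two complexes in Theorem
\ref{structure} must be zero.

Let $(A,\mathfrak{m},\kappa)$ be a noetherian local ring and $K$ a
nonzero perfect complex over $A$. Let $\sup K$ be the highest degree
in which $K$ has cohomology, $\depth K$ the lowest degree in which
$R\Gamma_{\mathfrak{m}}K$ has cohomology, and $u(K)$ the lowest degree
in which $K\otimes\kappa$ has cohomology. The Auslander-Buchsbaum
formula reads
$$\depth K=\depth A+u(K).$$
(To see it, tensor $R\Gamma_{\mathfrak{m}}A$ with the minimal free
complex for $K$. The differential kills the socle of the first nonzero
local cohomology module.) If $K$ has cohomology of finite length, then
$\depth K$ is the lowest degree in which $K$ has cohomology.

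\begin{lemma}
\label{local}
Let $P\arrow A\arrow Q$ be a triangle of nonzero perfect complexes
such that the supports of $P$ and $Q$ meet only at the closed point.
Then $\depth Q\leq\sup P+1$.
\end{lemma}

{\bf Proof. }Suppose first that $Q$ has cohomology of finite length.
If the inequality failed, then $A$ would have cohomology in the two
different degrees $\sup P$ and $\depth Q$, which is absurd.

Otherwise $P$ vanishes at some point of $\Spec A$. So its rank (the
alternating sum of the ranks of its terms) is zero. Then $Q$ has rank
one and vanishes nowhere, and hence $P$ has cohomology of finite
length. Suppose that $u(Q)>u(P)$. The exact sequence of
$P\otimes\kappa\arrow\kappa\arrow Q\otimes\kappa$ then shows that
$u(P)=0$ and $H^1(P\otimes\kappa)=0$. So the minimal free complex for
$P$ has a nonzero term in degree 0 and none in degrees $\pm 1$. That
makes $A$ a direct summand of $P$, a contradiction. Therefore
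$u(Q)\leq u(P)$, and $\depth Q\leq\depth P\leq\sup P$. \qed

\begin{theorem}
\label{rigid}
Let $L$ be a line bundle on a connected projective scheme $X$ over any
field, and let $i$ be an integer. Then $H^i(M\otimes L^m)=0$ for each
deep sheaf $M$ and $m\gg 0$ if and only if $i<b(L)$ or $i>q(L)$.
\end{theorem}

{\bf Proof. }Either inequality gives the vanishing, by Lemma
\ref{support} applied to $M$ or to $\D M$. Conversely, assume the
vanishing. We can assume that $0\leq i\leq n$. Take a triangle
$P\arrow O_X\arrow Q$ as in Theorem \ref{structure}. Tensored with
$L^m$ for $m\gg 0$, it is a cut of width $w_0$. By Theorem
\ref{exist}(2) and Lemma \ref{unique}, $P$ and $Q$ are perfect. If
$Q=0$, then $q(L)<i$. If $P=0$, then $b(L)>i$.

Suppose that both are nonzero. Their supports cover the connected
scheme $X$, and so they meet. Let $Z$ be an irreducible component of
the intersection, with generic point $z$. By local duality, the
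highest cohomology of $(\D Q)_z$ is in degree $-\depth Q_z-\dim Z$.
The two inequalities in Theorem \ref{structure} give
\begin{align*}
\sup P_z+q(L,Z)&\leq i-1,\\
-\depth Q_z-\dim Z+q(L^{-1},Z)&\leq -i-1.
\end{align*}
Adding them and using Corollary \ref{sum}, we get
$\depth Q_z\geq\sup P_z+2$. This contradicts Lemma \ref{local} for the
ring $O_{X,z}$. \qed

\section{The finite criterion}

We now prove the main theorem. In this section $k$ has characteristic
zero.

\begin{theorem}
\label{main}
Let $X$ be a connected projective scheme over a field of
characteristic zero. There is a deep sheaf $G$ on $X$ (a vector
bundle, if $X$ is smooth) such that, for every line bundle $L$ and
every integer $i$, the following are equivalent.

(1) $H^i(X,G\otimes L^N)=0$ for some positive integer $N$.

(2) For each deep sheaf $M$, $H^i(X,M\otimes L^m)=0$ for $m\gg 0$.

(3) For each deep sheaf $M$ there is a $\lambda>0$ such that
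$H^i(X,M\otimes L^m(t))=0$ for all integers $t$ and
$m\geq\lambda(|t|+1)$.

(4) $i<b(L)$ or $i>q(L)$.
\end{theorem}

Thus the set of degrees in which $G\otimes L^m$ has cohomology contains
the interval $[b(L),q(L)]$ for every $m\geq 1$, and is equal to it for
$m\gg 0$. Imposing (1) in all degrees $i>q$ at once gives back a
finite criterion for $q$-ampleness, as in \cite{Totaro}.

The proof uses reduction modulo primes. Finitely many projective
schemes, coherent sheaves, perfect complexes and maps over $k$ descend
to a finitely generated $\Z$-algebra $R\subset k$. After enlarging
$R$, the schemes and sheaves are flat over $R$. For a closed point $s$
of $\Spec R$, a subscript $s$ denotes the fiber, $p$ the residue
characteristic, and $\Phi$ the absolute Frobenius morphism of a fiber.
The next lemma is a variant for complexes of the vanishing theorems in
\cite{Arapura} and \cite[section 5]{Totaro}.

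\begin{lemma}
\label{frob}
For each projective scheme $Y\subset\P^r_k$ there is a $w$ with the
following property. Let $K$ be a perfect complex on $Y$ with
$H^j(K(t))=0$ for $j>c$ and $|t|\leq w$. Let $F$ be a coherent sheaf
and $L$ a line bundle on $Y$. Then there is an $\epsilon>0$ such that,
after enlarging $R$,
$$H^j(Y_s,\Phi^*K_s\otimes F_s\otimes L_s^e)=0$$
for all closed points $s$, all $j>c$, and all $0\leq e\leq\epsilon p$.
\end{lemma}

{\bf Proof. }Apply Lemma \ref{resolve} on $Y$ with $d=\dim Y$. The
complex $K''$ is perfect, and so it is represented by a finite complex
of vector bundles in degrees at most $c-d$. We can assume that this
complex, the triangle, and the extensions defining $K'$ exist over
$R$. Then $\Phi^*K''_s\otimes F_s\otimes L_s^e$ lies in $D^{\leq c-d}$
and has no cohomology above degree $c$. Also, $\Phi^*K'_s$ is an
iterated extension of objects $O(pt)[-j]$ with $t\geq 1$ and
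$j\leq c$. So it suffices to show that $F_s\otimes L_s^e(pt)$ has no
higher cohomology for $t\geq 1$.

Choose $v>0$ with $L(v)$ ample over $R$. By Serre vanishing for the
ample vector bundle $L(v)\oplus O(1)$ over $R$, there is a $u_0$ such
that $F\otimes L(v)^e\otimes O(u)$ has no higher cohomology over $R$
for $e\geq 0$ and $u\geq u_0$. By flatness the same holds on every
fiber. Take $\epsilon=1/(2v)$, and invert the primes less than $2u_0$.
Then $u=pt-ve\geq p/2\geq u_0$, as needed. \qed

\medskip
{\bf Proof of Theorem \ref{main}. }Theorem \ref{rigid} says that (2)
is equivalent to (4). Theorem \ref{totaro}, applied to $M$ and $L$ or
to the cohomology sheaves of $\D M$ and $L^{-1}$, shows that (4)
implies (3). Clearly (3) implies (2), which implies (1) for any deep
sheaf $G$. It remains to construct a $G$ for which (1) implies (2).

For $0\leq a\leq n$, let $K_a=\D(O_{X_a})[-a]$. It lies in
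$D^{\geq 0}$, since $\dim X_a\leq a$. Truncating a locally free
resolution, we represent $K_a$ by a finite complex
$$M^0_a\arrow M^1_a\arrow M^2_a\arrow\cdots$$
in degrees $\geq 0$, with $M^l_a$ locally free for $l>0$. The sheaf
$M^0_a$ is deep. Indeed, let $x$ be a closed point and
$j<\depth O_{X,x}$. The local cohomology of $K_a$ at $x$ is zero
unless $x\in X_a$, and then it lies in degree $a\geq\depth O_{X,x}$.
So $H^j_x(K_a)=0$. The subcomplex in degrees $\geq 1$ has
$H^{j+1}_x=0$. Hence $H^j_x(M^0_a)=0$.

Choose $w\geq r$ large enough for Lemma \ref{frob} to hold on $X$ and
on all the nonempty $X_a$. Let $G$ be the deep sheaf which Theorem
\ref{exist}(2) associates to $w$ and $\bigoplus_{a,l}M^l_a$. It does
not depend on $L$ or $i$.

Suppose that $H^i(G\otimes L^N)=0$. We can assume that
$0\leq i\leq n$. We obtain a triangle of perfect complexes
$$P\arrow L^N\arrow Q$$
such that, for $|t|\leq w$, $H^j(P(t))=0$ for $j\geq i$ and
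$H^j(Q\otimes M^l_a(t))=0$ for $j\leq i$. It follows that
$H^j(Q\otimes K_a(t))=0$ for $j\leq i$. By duality,
\begin{equation}
\label{dual}
H^j(X_a,Q^*(t)|_{X_a})=0\qquad
\text{for }j\geq a-i\text{ and }|t|\leq w.
\end{equation}

Let $M$ be any deep sheaf, and descend everything to a ring $R$. On
the fiber $X_s$, Frobenius pullback gives a triangle
$$\Phi^*P_s\otimes M_s\otimes L_s^e\arrow M_s\otimes L_s^{Np+e}\arrow
\Phi^*Q_s\otimes M_s\otimes L_s^e.$$
We claim that, for some $\epsilon>0$ and after enlarging $R$, both
outer terms have $H^i=0$ for all $s$ and all $0\leq e\leq\epsilon p$.
For the first term this is Lemma \ref{frob} on $X$. For the last term,
$H^i$ is dual to
$H^{-i}(\Phi^*Q_s^*\otimes\D(M_s)\otimes L_s^{-e})$. So it is enough
to show that
\begin{equation}
\label{last}
H^{a-i}\big(X_s,\Phi^*Q_s^*\otimes\HH^{-a}\D(M_s)\otimes
L_s^{-e}\big)=0\qquad\text{for }0\leq a\leq n.
\end{equation}
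We have $\HH^{-a}\D M=\mathcal{E}xt^{r-a}_{\P^r}(M,\omega_{\P^r})$.
By generic flatness, the formation of these sheaves commutes with
passage to the fibers after enlarging $R$. Since $M$ is deep,
$\HH^{-a}\D M$ has a finite filtration whose quotients are coherent
sheaves on $X_a$. We can assume that it exists over $R$, with flat
quotients. Frobenius pullback commutes with restriction to $(X_a)_s$.
So (\ref{last}) follows from (\ref{dual}) and Lemma \ref{frob},
applied on $X_a$ to $Q^*|_{X_a}$, these quotients, and $L^{-1}$. This
proves the claim.

Thus $H^i(X_s,M_s\otimes L_s^{Np+e})=0$. Every sufficiently large
prime is a residue characteristic of $R$. By semicontinuity,
$$H^i(X,M\otimes L^{Np+e})=0$$
for all large primes $p$ and all $0\leq e\leq\epsilon p$. We finish as
in \cite[Theorem 6.3]{Totaro}. Given $m$, let $p$ be the largest prime
at most $m/N$. By the prime number theorem, $m-Np\leq\epsilon p$ when
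$m$ is large. This proves (2). \qed

\begin{corollary}
Let $X$ be a projective variety of characteristic zero, with $G$ as in
Theorem \ref{main}. A pseudoeffective line bundle $L$ on $X$ is
$q$-ample if and only if $H^{q+1}(X,G\otimes L^N)=0$ for some $N>0$.
\end{corollary}

{\bf Proof. }A line bundle on an $n$-dimensional variety is
$(n-1)$-ample exactly when its dual is not pseudoeffective
\cite[Theorem 9.1]{Totaro}. So $q(L^{-1})=n$ and $b(L)=0$. \qed

\section{Smooth varieties}

On a smooth variety, the alternative in Theorem \ref{main} holds for
the line bundle itself, and not just for its high powers. We need a
nonvanishing statement for flat bundles which is independent of the
rank. It follows by combining known results from nonabelian Hodge
theory.

\begin{lemma}
\label{flat}
Let $X$ be a smooth projective variety of dimension $n$ over a field
of characteristic zero. Let $U$ be a nonzero vector bundle on $X$ with
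an integrable connection. Then $H^0(X,U\otimes\omega_X(n+1))\neq 0$.
\end{lemma}

{\bf Proof. }We can assume that $k=\C$ and $n>0$. The bundle $U$ and
all its subsheaves preserved by the connection have vanishing rational
Chern classes. So $U$ is slope semistable as a flat bundle. Any such
bundle has a Griffiths transverse filtration whose associated graded
Higgs sheaf $(V=\bigoplus V^l,\theta)$ is torsion-free and slope
semistable. This is due to Simpson on curves, and to Langer
\cite[Theorem 5.5]{Langer} and Lan-Sheng-Yang-Zuo
\cite[Theorem A.4]{LSZ} in general. Here $\theta$ maps $V^l$ to
$V^{l-1}\otimes\Omega^1_X$. The highest nonzero piece $V^h$ is a
subsheaf of $U$.

A torsion-free semistable Higgs sheaf with vanishing rational Chern
classes, such as $V$, is an iterated extension of stable Higgs bundles
with vanishing Chern classes \cite[Theorem 2]{Simpson}. These
extensions form an abelian category of finite length. The socle
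filtration of $V$ in this category is canonical, and it is unchanged
by rescaling $\theta$. So it is compatible with the grading. Its
quotients are polystable graded Higgs bundles with vanishing Chern
classes, and hence they come from polarized complex variations of
Hodge structure \cite[section 4]{Simpson}.

Thus $V^h$ is an iterated extension of bundles, each of which is the
smallest nonzero step in the Hodge filtration of such a variation. By
Griffiths's formula \cite[Lemma 7.18]{Schmid}, the curvature form of
that step takes the value $|\sum\theta(\xi_l)e_l|^2$ on a tensor
$\sum\xi_l\otimes e_l$. That is, these bundles are Nakano
semipositive. By Nakano's vanishing theorem,
$H^j(V^h\otimes\omega_X(t))=0$ for all $j>0$ and $t>0$. So
$V^h\otimes\omega_X(n+1)$ is 0-regular in the sense of
Castelnuovo-Mumford, and hence globally generated. \qed

\begin{theorem}
\label{smooth}
Let $X$ be a smooth projective variety over a field of characteristic
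zero. For each vector bundle $E$ on $X$ there is a vector bundle $G$
with the following property. Let $L$ be any line bundle and $i$ any
integer such that $H^i(X,G\otimes L)=0$. Then either
$H^j(X,E\otimes L)=0$ for all $j\geq i$, or $H^j(X,E\otimes L)=0$ for
all $j\leq i$.
\end{theorem}

{\bf Proof. }For $\nu=1,2,3$, let $I_{\nu}$ be the ideal of the small
diagonal in $X^{\nu}$. Let $Y_{\nu}\subset X^{\nu}$ be the subscheme
defined by $I_{\nu}^3$, embedded in projective space by
$O(1,\ldots,1)$. Thus $Y_1=X$. The projections $\pi_l:Y_{\nu}\arrow X$
are finite and flat, and the sheaves $I_{\nu}^j/I_{\nu}^{j+1}$ are
vector bundles on $X$. Let $G$ be given by Theorem \ref{exist}(1) for
$$M=E\oplus\omega_X(n+1)\oplus\bigoplus_{\nu=1}^3\bigoplus_{j=0}^2
I_{\nu}^j/I_{\nu}^{j+1},\qquad w=3\max_{\nu}w_0(Y_{\nu}).$$
We can assume that $0\leq i\leq n$. Let $P\arrow L\arrow Q$ be the
resulting cut. It suffices to show that $P=0$ or $Q=0$.

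Put $P_0=P\otimes L^{-1}$ and $Q_0=Q\otimes L^{-1}$. For each
projection $\pi_l$, consider the triangle
$$\pi_l^*P_0\otimes\pi_1^*L\arrow\pi_1^*L\arrow
\pi_l^*Q_0\otimes\pi_1^*L$$
on $Y_{\nu}$. The $t$th twist of its first term is an iterated
extension of the complexes
$P\otimes(I_{\nu}^j/I_{\nu}^{j+1})(\nu t)$ on the diagonal, and
similarly for the last term. So each of these triangles is a cut of
$\pi_1^*L$ of width $w_0(Y_{\nu})$. By Lemma \ref{unique} on
$Y_{\nu}$, there is a unique map $\pi_l^*P_0\arrow\pi_{l'}^*P_0$
compatible with the maps to $O_{Y_{\nu}}$, and it is an isomorphism.
By uniqueness, the isomorphism $\pi_2^*P_0\cong\pi_1^*P_0$ on $Y_2$
restricts to the identity on $Y_1$ and satisfies the cocycle condition
on $Y_3$. The same holds for $Q_0$.

Since the projections are flat, the cohomology sheaves of $P_0$ and
$Q_0$ inherit such isomorphisms. To first order, such an isomorphism
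is a connection, and the cocycle condition to second order makes the
connection integrable. In characteristic zero, a coherent sheaf with a
connection is locally free. (For these facts see
\cite[Chapter 2]{BO}.)

Suppose that $P$ and $Q$ are both nonzero. Let $a$ be the highest
degree with $\HH^aP\neq 0$, and $a'$ the lowest with
$\HH^{a'}Q\neq 0$. Then $a'\leq a+1$, because otherwise $L$ would have
nonzero cohomology sheaves in both degrees $a$ and $a'$. The sheaf
$$U=\mathcal{H}om(\HH^aP,\HH^{a'}Q)
=\mathcal{H}om(\HH^aP_0,\HH^{a'}Q_0)$$
is a nonzero vector bundle with an integrable connection. By Lemma
\ref{flat}, there is a nonzero map
$\HH^aP\arrow\HH^{a'}Q\otimes\omega_X(n+1)$. Composing it with the
truncation maps $P\arrow(\HH^aP)[-a]$ and $(\HH^{a'}Q)[-a']\arrow Q$
gives a map
$$P\arrow Q\otimes\omega_X(n+1)[a'-a]$$
which is nonzero on $\HH^a$. Since $a'-a\leq 1$, this contradicts Lemma
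\ref{orth} with $c_1=i-1$ and $c_2=i+1$. \qed

\section{Examples and questions}

The following examples show that the hypotheses above are needed.

The test sheaf in Theorem \ref{main} cannot be a sum of line bundles,
as it is in Totaro's criterion. For $L=O$ on $\P^n$ with $n\geq 2$, the
interval $[b(L),q(L)]$ is $[0,n]$, but no line bundle has cohomology
in degrees $0<i<n$.

On a Cohen-Macaulay variety, it is enough to check condition (2) of
Theorem \ref{main} on vector bundles, by Corollary \ref{variety}. On
other varieties it need not be. Let $X$ be obtained from $\P^3$ by
identifying two rational points, and let $L^{-1}$ be ample. For each
vector bundle $E\neq 0$ and $m\gg 0$, the normalization sequence shows
that $E\otimes L^m$ has cohomology exactly in degrees 1 and 3. Gaps of
this kind are the ones described by Theorem \ref{structure}.

In Theorem \ref{smooth}, $L$ cannot be replaced by an arbitrary vector
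bundle. Take $O(m)\oplus O(-m)$ on a surface, with $i=1$ and $m$ large.

Finally, the implication from (1) to (2) in Theorem \ref{main} fails in
positive characteristic, for any choice of $G$. By
\cite[sections 6 and 8]{Totaro}, for large $p$ there is a line bundle
$L$ on $SL(3)/B$ in characteristic $p$ with $q(L)>1$ such that, for
every coherent sheaf $G$, some $G\otimes L^N$ with $N>0$ has no
cohomology above degree 1.

We have not been able to settle two questions about singular schemes.

{\bf Question. }Does Theorem \ref{smooth} hold on every connected
projective scheme of characteristic zero, with deep sheaves in place
of vector bundles?

{\bf Question. }On a singular Cohen-Macaulay variety, can the sheaf $G$
in Theorem \ref{main} be taken to be a vector bundle?

\end{document}
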